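\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}

\title{Ten and Eleven Dimensions from Scale Invariance\\
without Electric-Magnetic Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morita has shown that if the low energy interaction of $p$-branes in $D$ dimensions is scale invariant, and if electric-magnetic dual branes exist and interact at the same order in derivatives, then $(p,D)$ is $(2,11)$, $(5,11)$ or a member of the infinite series $(2n-1,4n+2)$. We remove both the duality hypothesis and the infinite series. The key step is to show that, whatever massless particles of finite spin the bulk contains, a brane that can vibrate is a source only of scalars, $(p+1)$-forms and spin two particles. The long range force between two branes therefore starts no later than the fourth power of their velocity. For $p\ge2$, scale invariance then leaves exactly $(p,D)=(2,11)$, $(3,10)$ and $(5,11)$, the values for the M2, D3 and M5-branes. It also requires the brane to couple to a massless spin two particle, to carry an extremal charge, and to have no scalar charge. We assume neither supersymmetry, a bound on spin, self-duality nor anomaly cancellation. In particular, the solutions with $D\ge14$, which were proposed as branes of higher spin theories, cannot be realized in flat spacetime.
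\end{abstract}

\section{Introduction}
\label{sec-intro}

Why should a theory of quantum gravity prefer ten or eleven dimensions? The familiar answers need a good deal of structure. One may combine supersymmetry with the absence of spins greater than two \cite{Nahm,CJS}, or ask for supersymmetric actions of extended objects \cite{AETW}. One may also start from a particular Lagrangian for a metric, a dilaton and a form field, and look for the branes on which the dilaton decouples \cite{DuffLu}.

Morita \cite{Morita} proposed a more economical route. He wrote the interaction of two parallel $p$-branes at separation $\phi$ as $(\partial\phi)^{2n}/\phi^{D-p-3}$ and required its coefficient to be dimensionless. He further required that dual $(D-p-4)$-branes exist and have a scale invariant interaction with the same $n$. The solutions are
\begin{align}
(p,D)=(2,11),\quad (5,11),\quad (2n-1,4n+2)\qquad (n=1,2,3,\dots).
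\label{old}
\end{align}
Two problems remain. First, the equality of the two values of $n$ is a hypothesis, which Ref.~\cite{Morita} itself calls speculative. Second, infinitely many dimensions survive. Those with $D\ge14$ are disfavored there by a gravitational anomaly, but only if the branes are self-dual and gravity is conventional, and it is suggested that they belong to higher spin theories.

In this article we solve both problems. The power $D-p-3$ is that of massless exchange in the bulk, and Ref.~\cite{Morita} uses this fact only to fix the exponent. We show that it also implies $n\le2$ for every $p\ge1$, for a bulk spectrum with arbitrary spins and arbitrary mixed symmetry. For $p\ge2$, scale invariance alone then selects $(p,D)=(2,11)$, $(3,10)$ and $(5,11)$. The graviton and the form field are consequences of the argument.

The bound on $n$ follows from a brane counterpart of Weinberg's theorem on long range forces \cite{Weinberg}. That theorem concerns soft emission from colliding particles. The force between branes is instead governed by the one-point amplitude of an infinite object, and every representation of $SO(D-2)$ has to be considered. We constrain this amplitude by adding to it a single quantum of the brane's vibration.\footnote{There are related results for particular couplings. Bunster and Henneaux \cite{BH} constructed extended sources for gauge fields with two-column Young diagrams, and found that current conservation makes their motion rigid. Tran \cite{Tran} found that higher spin charges of branes vanish under a prescribed average over world volume phase space. Our argument needs no ansatz for the source and no averaging. Its use of complex on-shell momenta follows the approach of Ref.~\cite{BC} for particles. The soft limit \eqref{soft} is the analogue of the Ward identity of the displacement operator of a conformal defect \cite{Billo}.}

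\section{Derivation of spacetime dimensions}
\label{sec-main}

We adopt the setting of Ref.~\cite{Morita}. Two identical $p$-branes of tension $T>0$ lie almost parallel and far apart in $D$-dimensional Minkowski space. Their transverse positions are $y_i^I(x)$, $i=1,2$, and the canonically normalized fields $\phi_i^I=\sqrt T\,y_i^I$ have mass dimension $(p-1)/2$. In the non-relativistic limit the action is
\begin{align}
S_{\rm eff}=\int d^{p+1}x\,\Big\{-\frac12\sum_{i=1}^2(\partial\phi_i^I)^2+\mathcal L_{\rm int}\Big\}.
\label{action}
\end{align}
We write $\phi=|\phi_1-\phi_2|$ and
\begin{align}
d:=p+1,\qquad X:=D-p-3,\qquad d+X=D-2 .
\end{align}
As in Ref.~\cite{Morita}, the analysis is semi-classical and concerns the leading term at large separation. We use the first four assumptions of that work, in the following form.
\begin{description}
\item[Assumption 1] The theory has $D$-dimensional Poincar\'e symmetry. A flat brane at rest preserves $ISO(1,p)\times SO(D-p-1)$.
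\item[Assumption 2] The effective theory of a brane, including its couplings to the bulk, has a regular derivative expansion. Thus its on-shell vertices extend to complex momenta, and are continuous when the momentum of $\phi_i^I$ tends to zero.
\item[Assumption 3 (scale invariance)] The couplings in Eq.~\eqref{action} are dimensionless.
\item[Assumption 4 (long range force)] Flat branes in uniform relative motion have a non-zero interaction of order $1/\phi^X$, with $X\ge1$, due to the exchange of single massless bulk particles. Each such particle has finitely many polarizations, of positive norm.
\end{description}
The spins and the number of species in Assumption 4 are arbitrary, and infinite towers are allowed. The difference from Ref.~\cite{Morita} is that we apply Assumptions 1 and 2 to the vertices of the exchanged particles as well as to $\mathcal L_{\rm int}$.\footnote{For $p\ne1$, nothing is lost by taking $X\ge1$. At $X=0$ the potential is a logarithm of the dimensionful field $\phi$ and needs a scale. At $X=-1$ the vanishing of Eq.~\eqref{dim} reads $(2n-1)d=2$, which gives $p=1$.}

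The form of $\mathcal L_{\rm int}$ can be changed by field redefinitions, so we define its order in derivatives through a scattering process. Let two flat branes pass each other with transverse velocity $v=\tanh\eta$ and impact parameter $b$. Massless exchange gives a phase per unit brane volume of the form
\begin{align}
\chi=\frac{F(\eta)}{\sinh\eta}\int\frac{d^{X+1}q}{(2\pi)^{X+1}}\,\frac{e^{iq\cdot b}}{q^2},
\label{phase}
\end{align}
where $F(\eta)$ is the residue of the massless pole. It is not identically zero by Assumption 4. We define the integer $n\ge0$ by $F\simeq c\,v^{2n}$ at small $v$, with $c\ne0$. Integrating along the trajectory $r^2=b^2+v^2t^2$ shows that the same phase is produced by
\begin{align}
\mathcal L_{\rm int}\simeq\frac{c\,v^{2n}}{X\Omega_{X+1}\,r^X}
=g\,\frac{|\dot\phi_1-\dot\phi_2|^{2n}}{\phi^X},
\label{Lint}
\end{align}
where $\Omega_{X+1}$ is the volume of the unit $(X+1)$-sphere. This is the interaction with $2n$ derivatives considered in Ref.~\cite{Morita}. Its coupling has mass dimension
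\begin{align}
[g]=\frac12X(d-2)-(n-1)d .
\label{dim}
\end{align}
The only consequence of Assumption 3 that we need is $[g]=0$.

The function $F$ is built from the amplitudes for a flat brane to absorb one massless particle. We say that the brane is a source of a particle if this amplitude is non-zero. The unbroken symmetry alone allows infinitely many possibilities. For instance, a rigid brane could be a source of a symmetric tensor of any even rank $s$, which would add a polynomial of degree $s$ in $\cosh\eta$ to $F$. Our branes, however, can vibrate. In Appendix~\ref{app-source} we prove the following.
\begin{description}
\item[Result 1] Let $p\ge1$. Under Assumptions 1, 2 and 4, a $p$-brane can be a source only of scalars, $(p+1)$-form gauge fields and spin two particles. In each case the on-shell amplitude is that of the minimal coupling.
\end{description}
Here a $(p+1)$-form is identified with its dual $X$-form, so magnetic and chiral couplings are included. Spin two means the symmetric traceless tensor of rank two.

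The reason for the result is simple. The absorption of the particle can be accompanied by the emission of a long wave on the brane, and translation invariance forbids this second amplitude to vanish. The wave is polarized along a transverse \emph{vector}, and a vector is annihilated by the third power of a null rotation. Lorentz covariance passes this property on to the polarization of the bulk particle.

Result 1 reduces the force in any theory to three standard contributions.\footnote{For a given graviton, form field and dilaton, such forces are well known. See Refs.~\cite{Bachas,Tseytlin,MSWW} for moving branes and Ref.~\cite{Heidenreich} for the general static force. What we add is that nothing else can contribute.} As shown in Appendix~\ref{app-force},
\begin{align}
F(\eta)=\gamma^2\Big(\cosh^2\eta-1+\frac{dX}{d+X}\Big)-Q^2\cosh\eta+\mu^2 .
\label{F}
\end{align}
The non-negative numbers $\gamma^2$, $Q^2$ and $\mu^2$ are the sums of the squared spin two, form and scalar charges. For ordinary gravity, $\gamma^2=8\pi G_DT^2$. No other exchange can cancel the $\cosh^2\eta$ term, so in a gravitational theory the non-vanishing of the force in Assumption 4 is automatic.

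In terms of $z:=\cosh\eta-1\simeq v^2/2$, Eq.~\eqref{F} is exactly
\begin{align}
F=\Big(\frac{dX}{d+X}\,\gamma^2+\mu^2-Q^2\Big)+(2\gamma^2-Q^2)\,z+\gamma^2z^2 .
\label{Fz}
\end{align}
A non-zero quadratic polynomial vanishes at $z=0$ to order at most two. Order two is reached when both brackets vanish. Using Eq.~\eqref{dim}, we obtain the second result.
\begin{description}
\item[Result 2] Let $p\ge1$. Under Assumptions 1, 2 and 4, $n\le2$. If $n=2$, then
\begin{align}
\gamma^2>0,\qquad Q^2=2\gamma^2,\qquad
[g]=\frac{(d-2)(X-2)-4}{2}=-\frac{D-2}{2}\,\frac{\mu^2}{\gamma^2}.
\label{sumrule}
\end{align}
\end{description}

We now impose scale invariance. For $p\ge2$ the first term of Eq.~\eqref{dim} is positive, so $[g]=0$ requires $n\ge2$. By Result 2, $n=2$. Equation \eqref{sumrule} then gives $\mu=0$ and
\begin{align}
(d-2)(X-2)=4 ,
\label{four}
\end{align}
so that $(d,X)=(3,6)$, $(4,4)$ or $(6,3)$.\footnote{That $n=2$ leads to these three solutions is noted in Ref.~\cite{Morita}, where it is credited to Morita, Shiba, Wiseman and Withers. There $n=2$ is an optional extra hypothesis, motivated by maximal supersymmetry.} This proves our main result.
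\begin{description}
\item[Result 3] Let $p\ge2$. Assumptions 1--4 can hold only for
\begin{align}
(p,D)=(2,11),\quad(3,10),\quad(5,11).
\label{main}
\end{align}
In each case $n=2$, the brane is a source of a massless spin two particle and of a $(p+1)$-form with $Q^2=2\gamma^2$, and it is not a source of any massless scalar.
\end{description}

All three cases occur, as the M2, D3 and M5-branes, so the list cannot be shortened. These branes also provide a check of the normalization. In the near horizon geometry of another brane, each has the probe Lagrangian \cite{Maldacena}
\begin{align}
\mathcal L=-\frac TH\Big(\sqrt{1-Hv^2}-1\Big)=\frac12Tv^2+\frac18THv^4+\cdots,
\qquad H=\frac{16\pi G_DT}{X\Omega_{X+1}\,r^X}.
\end{align}
The quartic term agrees with Eq.~\eqref{Lint}, since Eq.~\eqref{Fz} gives $c=\gamma^2/4=2\pi G_DT^2$.

Electric-magnetic duality has played no role. The dual brane has $\tilde p=D-p-4$, and passing to it exchanges $d$ and $X$. Equation \eqref{four} is symmetric under this exchange, which explains why the list \eqref{main} is closed under duality and why the dual branes have equal $n$. The series in Eq.~\eqref{old} ends at $n=2$ by Result 2, whether or not the branes are self-dual and whether or not the bulk contains higher spin fields.

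A bound on $D$ survives even if scale invariance is weakened. Suppose only that $p\ge2$ and that $g$ does not have \emph{positive} mass dimension. Equation \eqref{dim} still excludes $n=0$ and $1$, so Eq.~\eqref{sumrule} holds and gravity is again required. More generally, for any brane with $p\ge1$ whose forces of order $v^0$ and $v^2$ vanish, $\mu^2\ge0$ gives
\begin{align}
(p-1)(D-p-5)\le4 .
\label{bound}
\end{align}
For $2\le p\le D-6$ the two factors are positive integers with sum $D-6$, and hence $D\le11$. The scale invariant branes are those that saturate the unitarity bound \eqref{bound}.\footnote{Equation \eqref{sumrule} can be written as $2\mu^2/\gamma^2=4-2dX/(d+X)$. This is the formula of Duff and Lu \cite{DuffLu} for the squared dilaton coupling in their Lagrangian. Here it holds for an arbitrary massless spectrum.}

Particles and strings remain. For them $[\phi]\le0$, and $[g]=0$ gives
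\begin{align}
p=0:\quad n=0,\ D=5;\qquad\qquad p=1:\quad n=1,\ D\ge5 .
\label{low}
\end{align}
These cases cannot be removed at the order considered. The first is Newton's potential in five dimensions. The second follows from Eq.~\eqref{F} with, for example, $\gamma=0$ and $\mu^2=Q^2>0$. Duality is informative only here, and a weak form of it is enough.
\begin{description}
\item[Assumption 5 (weak duality)] A dual brane with $\tilde p=D-p-4\ge0$ exists and satisfies Assumptions 1--4. Its order $\tilde n$ need not equal $n$.
\end{description}
Take $p\le\tilde p$. In Appendix~\ref{app-dual} we show that dimensional analysis by itself now allows exactly two series:
\begin{align}
&(p,\tilde p,D)=(2j-1,\,2j-1,\,4j+2), && (n,\tilde n)=(j,\,j), && j\ge1,
\label{series1}\\
&(p,\tilde p,D)=(2j,\,4j+1,\,6j+5), && (n,\tilde n)=(2j,\,j+1), && j\ge0.
\label{series2}
\end{align}
The isolated eleven-dimensional solution in Eq.~\eqref{old} is the one member of the second series with $n=\tilde n$. Result 2 cuts off each series after two terms.
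\begin{description}
\item[Result 4] For $0\le p\le\tilde p$, Assumptions 1--5 can hold only for
\begin{align}
(p,\tilde p,D)=(0,1,5),\quad(1,1,6),\quad(3,3,10),\quad(2,5,11).
\end{align}
If $n=\tilde n$ is also imposed, as in Ref.~\cite{Morita}, only $D=6$, $10$ and $11$ remain.
\end{description}

\section{Discussions}
\label{sec-discussion}

We have found that a single scale invariant brane with $p\ge2$ and a long range force is enough to fix the spacetime dimension to ten or eleven. Two inequalities meet. Scale invariance requires at least four derivatives in the interaction, and Lorentz invariance of the exchange allows at most four.

The argument also determines the fields of which the brane is a source. A force starting at $v^4$ needs spin two exchange. The accompanying $v^2$ term can be cancelled only by a form field, and scale invariance leaves no room for a scalar charge. The relation $Q^2=2\gamma^2$ is then the extremality condition, at which gravitational attraction balances electric repulsion. This clarifies why the non-gravitational solution of Ref.~\cite{Morita}, the self-dual string in six dimensions, has $p=1$: no such solution exists for $p\ge2$.

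The scope of the result should be kept in mind. We have fixed the dimensions and the leading force. We have not shown that the theory is supersymmetric, that the three-brane is self-dual, or that the dual brane is present. The identification with the full M-theory or type IIB theory therefore still needs further input. We have also used a flat bulk and particles with finitely many polarizations. Continuous spin particles are not covered. Nor do we exclude higher spin theories on ${\rm AdS}_{2n+1}\times S^{2n+1}$ as such. What is excluded for $n\ge3$ is the flat space brane system from which Ref.~\cite{Morita} suggested they might arise.

Only the leading two-body interaction has been used. It would be interesting to learn whether scale invariance of the subleading and many-body terms fixes further data, such as the Chern--Simons coupling in eleven dimensions.

\appendix

\section{Derivation of Result 1}
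\label{app-source}

All vector spaces and Lie algebras in this appendix are complexified. For vectors $a$ and $a'$, we denote by $a\wedge a'$ the Lorentz generator
\begin{align}
(a\wedge a')\,w=a\,(a'\cdot w)-a'\,(a\cdot w),
\end{align}
and we use the same symbol for its action in any representation.

Let $E$ be the space of directions along the brane, of dimension $d\ge2$. In the transverse space, of dimension $X+2\ge3$, choose null vectors $\ell$ and $\bar\ell$ with $\ell\cdot\bar\ell=1$. Let $U$ be the $X$-dimensional transverse subspace orthogonal to both. We put
\begin{align}
W=E\oplus U,\qquad \mathfrak g=\mathfrak{so}(W),\qquad
\mathfrak k=\mathfrak{so}(E)\oplus\mathfrak{so}(U).
\end{align}

\subsection{The constraint from brane vibrations}

Consider a massless particle of momentum $q$ with finitely many polarizations. The Lorentz transformations that fix $q$ act on its states only through their action on the $(D-2)$-dimensional space $q^\perp/\mathbb Cq$. This is the on-shell form of gauge invariance, and it does not depend on a choice of gauge potential. We treat each irreducible representation separately.

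A flat brane conserves momentum along $E$, so it can absorb the particle only if $q$ is transverse. All non-zero transverse null vectors are related by $SO(X+2,\mathbb C)$, and we take $q=\ell$. Then $q^\perp/\mathbb Cq\cong W$. The absorption amplitude is linear in the polarization, so it is a vector $A_0$ in an irreducible representation $V$ of $\mathfrak g$, the dual of the polarization space. The algebra $\mathfrak k$ preserves both the brane and $\ell$. Hence
\begin{align}
\mathfrak k\,A_0=0 .
\label{kinv}
\end{align}

Next let the brane carry a small wave $y=\xi\,e^{-ik\cdot x}$, where $\xi$ is a transverse vector, $k\in E$ and $k^2=0$. At first order in $\xi$ it can absorb a particle with the null momentum $q=\ell+k$. We identify $W$ with $q^\perp/\mathbb Cq$ by the isometry
\begin{align}
w\mapsto\epsilon(w)=w-(k\cdot w)\,\bar\ell ,
\label{frame}
\end{align}
which is regular at $k=0$. The amplitude is then a vector $A_1(k,\xi)\in V$, linear in $\xi$. At $k=0$ the wave is a rigid translation, which multiplies $A_0$ by $e^{i\ell\cdot\xi}$. By Assumption 2,
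\begin{align}
\lim_{t\to0}A_1(tk,\xi)=i\,(\ell\cdot\xi)\,A_0 .
\label{soft}
\end{align}

For $u\in U$, the generator $u\wedge\ell$ is a transverse rotation and so a symmetry of the flat brane. It annihilates $k$ and $\ell$. On the polarizations it acts as
\begin{align}
(u\wedge\ell)\,\epsilon(w)=-(k\cdot w)\,u-(u\cdot w)\,\ell
=\epsilon\big((k\wedge u)w\big)-(u\cdot w)\,q ,
\end{align}
where we used $k^2=k\cdot u=0$. Its action on $V$ is therefore that of $k\wedge u\in\mathfrak g$, and covariance of the amplitude reads\footnote{As a check, take the minimal coupling to a graviton with polarization $\epsilon\otimes\epsilon$, where $\epsilon=\epsilon(w)$ and $w^2=0$. If $w_E$ is the component of $w$ along the brane, then $A_0=w_E^2$ and $A_1=i(\ell\cdot\xi)\,w_E^2-2i(k\cdot\epsilon)(\xi\cdot\epsilon)$. These satisfy Eqs.~\eqref{soft} and \eqref{cov}.}
\begin{align}
(k\wedge u)\,A_1(k,\xi)=A_1\big(k,(u\wedge\ell)\,\xi\big).
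\label{cov}
\end{align}
Now take $\xi=\bar\ell$. We have
\begin{align}
(u\wedge\ell)\,\bar\ell=u,\qquad
(u\wedge\ell)^2\,\bar\ell=-(u\cdot u)\,\ell,\qquad
(u\wedge\ell)^3\,\bar\ell=0 .
\end{align}
Iterating Eq.~\eqref{cov}, we see that $A_1(k,\bar\ell)$ is annihilated by $(k\wedge u)^3$, and by $(k\wedge u)^2$ if $u$ is null. We replace $k$ by $tk$, divide by $t^3$ or $t^2$, and let $t\to0$. Equation \eqref{soft} gives, for every null $k\in E$,
\begin{align}
(k\wedge u)^3A_0&=0\qquad\text{for all }u\in U,
\label{cube}\\
(k\wedge u)^2A_0&=0\qquad\text{for all null }u\in U.
\label{square}
\end{align}

\subsection{The highest weight}

Suppose that $A_0\ne0$. Choose complex orthonormal bases $e_1,\dots,e_d$ of $E$ and $f_1,\dots,f_X$ of $U$, and set
\begin{align}
h_a=i\,e_a\wedge f_a,\qquad a=1,\dots,m,\qquad m=\min(d,X).
\end{align}
These generate rotations in mutually orthogonal planes. We take them as the first $m$ elements of a standard Cartan basis of $\mathfrak g$, and write $\lambda=(\lambda_1,\lambda_2,\dots)$ for the highest weight of $V$. The $\lambda_a$ are integers, because in a spinor representation $i\,e_1\wedge e_2\in\mathfrak k$ has no zero eigenvalue, in conflict with Eq.~\eqref{kinv}. The $|\lambda_a|$ are the row lengths of the Young diagram.

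We need the following fact, which is part of the Cartan--Helgason theorem \cite{Helgason}:
\begin{quote}
$(*)$ The vector $A_0$ has a non-zero component in the joint eigenspace $(h_1,\dots,h_m)=(\lambda_1,\dots,\lambda_m)$.
\end{quote}
We recall the proof. The complexified Iwasawa decomposition of $\mathfrak{so}(d,X)$ is $\mathfrak g=\mathfrak n^-\oplus\mathfrak a\oplus\mathfrak k$. Here $\mathfrak a$ is spanned by the $h_a$, and $\mathfrak n^-$ lowers their joint eigenvalues in lexicographic order. Irreducibility, the Poincar\'e--Birkhoff--Witt theorem and Eq.~\eqref{kinv} give $V=\mathcal U(\mathfrak n^-)\,\mathcal U(\mathfrak a)A_0$, where $\mathcal U$ denotes the enveloping algebra. Neither factor raises the eigenvalues. The largest joint eigenvalue in $V$ must therefore occur already in $A_0$.

\subsection{The $X\ge2$ case}

For either choice of sign, take
\begin{align}
k=\frac{e_1+ie_2}{\sqrt2},\quad \bar k=\frac{e_1-ie_2}{\sqrt2},\quad
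u=\frac{f_1\mp if_2}{\sqrt2},\quad \bar u=\frac{f_1\pm if_2}{\sqrt2}.
\end{align}
The generators
\begin{align}
J_+=k\wedge u,\qquad J_-=\bar u\wedge\bar k,\qquad
J_3=\tfrac12\,(k\wedge\bar k+u\wedge\bar u)
\end{align}
obey $[J_3,J_\pm]=\pm J_\pm$ and $[J_+,J_-]=2J_3$. Since $J_3\in\mathfrak k$, we have $J_3A_0=0$. Equation \eqref{square} gives $J_+^2A_0=0$. A state with $J_3=0$ in a multiplet of spin two or more is not annihilated by $J_+^2$. Thus $A_0$ lies in a sum of multiplets of spin zero and one. On these multiplets the eigenvalues of
\begin{align}
2J_2=-i\,(J_+-J_-)=-(h_1\pm h_2)
\end{align}
have modulus at most two. By $(*)$, $|\lambda_1\pm\lambda_2|\le2$ for both signs, that is,
\begin{align}
\lambda_1+|\lambda_2|\le2 .
\end{align}
Either $\lambda_1\le1$, and $V$ is a scalar or an antisymmetric tensor, or $\lambda=(2,0,\dots,0)$, and $V$ is spin two.

\subsection{The $X=1$ case}

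Here $U$ has no non-zero null vector, and $\mathfrak k=\mathfrak{so}(d)\subset\mathfrak{so}(d+1)=\mathfrak g$. By the branching rule for orthogonal groups, Eq.~\eqref{kinv} requires $V$ to be a symmetric traceless tensor, of rank $\lambda_1$. Consider the $\mathfrak{so}(3)$ that rotates $e_1$, $e_2$ and $f_1$. With $k$ and $\bar k$ as above, it has $J_3=k\wedge\bar k\in\mathfrak k$ and $J_+\propto k\wedge f_1$. Equations \eqref{kinv} and \eqref{cube} give $J_3A_0=J_+^3A_0=0$, so $A_0$ contains only spins up to two. Since $h_1$ is a unit rotation generator of this $\mathfrak{so}(3)$, $(*)$ gives $\lambda_1\le2$. Thus $V$ is a scalar, a vector or spin two.

\subsection{The allowed amplitudes}

It remains to solve Eq.~\eqref{kinv} in the representations just found. For a scalar, $A_0$ is a constant. In $\Lambda W=\Lambda E\otimes\Lambda U$, the invariants of degree strictly between $0$ and $D-2$ are spanned by the volume elements of $E$ and $U$. These are Hodge dual to each other, and describe the electric coupling to a $d$-form and the magnetic coupling to an $X$-form. When $d=X$ they belong to the same field, and their two chiral combinations belong to its chiral halves. For spin two, the only traceless invariant is proportional to
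\begin{align}
\Pi-\frac{d}{D-2}\,\mathbf 1_W ,
\end{align}
where $\Pi$ is the projector onto $E$.

These are the on-shell amplitudes of the minimal couplings
\begin{align}
\int d{\rm vol}\;\varphi,\qquad \int C_{p+1},\qquad \int d{\rm vol}\;\Pi^{MN}h_{MN}
\label{minimal}
\end{align}
to a scalar $\varphi$, a form $C_{p+1}$ and a spin two field $h_{MN}$, with magnetic charges written in terms of the dual potential. This proves Result 1.

\section{Derivation of Eq.~\eqref{F}}
\label{app-force}

The momentum exchanged between two flat branes is orthogonal to both world volumes, which leaves the $X+1$ components in Eq.~\eqref{phase}. The integration over the two proper times gives the factor $1/\sinh\eta$. The residue at $q^2=0$ is the product of the two on-shell amplitudes, summed over polarizations and species. Terms without a pole do not contribute at large $b$.

By Result 1, we may compute the residue from the couplings \eqref{minimal}. Their coefficients are real because the action is real, and the propagators have the standard signs because the norms are positive. With the convention that $F>0$ is attractive, the contributions are as follows.

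A scalar of charge $\mu_\alpha$ gives $\mu_\alpha^2$.

A form of charge $Q_\alpha$ gives $-Q_\alpha^2$ times the normalized inner product of the volume elements of the two branes, which is $\cosh\eta$. Magnetic and chiral charges give a term of the same form. When $d=X$ there could also be an electric-magnetic cross term. It is proportional to the determinant of the $d\times d$ matrix of inner products between $E$ for one brane and $U$ for the other. For a single boost this matrix has rank one, and the determinant vanishes because $d\ge2$.

A spin two particle of charge $\gamma_\alpha$ gives
\begin{align}
\gamma_\alpha^2\Big({\rm tr}\,\Pi_1\Pi_2-\frac{d^2}{D-2}\Big)
=\gamma_\alpha^2\Big(\cosh^2\eta+d-1-\frac{d^2}{d+X}\Big),
\end{align}
where $\Pi_i$ is the projector onto the $i$-th world volume.

Summing over species and using $d-d^2/(d+X)=dX/(d+X)$, we obtain Eq.~\eqref{F}. For two different kinds of $p$-brane, each squared charge is replaced by a product of two charges. The function $F$ is still quadratic in $\cosh\eta$, so the bound $n\le2$ and the list \eqref{main} hold in that case too.

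\section{Derivation of Eqs.~\eqref{series1} and \eqref{series2}}
\label{app-dual}

The dual brane has $\tilde d=X$ and $\tilde X=d$, and $p\le\tilde p$ means $d\le X$. By Eq.~\eqref{dim}, scale invariance of the two interactions is equivalent to
\begin{align}
\frac{2X}{d}=X-2(n-1),\qquad \frac{2d}{X}=d-2(\tilde n-1).
\label{pair}
\end{align}
The left-hand sides are therefore positive integers. Their product is four, so $X=d$ or $X=2d$.

If $X=d$, Eq.~\eqref{pair} gives $d=2n=2\tilde n$. Putting $j=n$ and using $D=d+X+2$, we obtain Eq.~\eqref{series1}.

If $X=2d$, Eq.~\eqref{pair} gives $n=d-1$ and $d=2\tilde n-1$. Thus $d$ is odd, and putting $d=2j+1$ we obtain Eq.~\eqref{series2}.

\end{document}
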